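\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pv}{\mathrm{P.V.}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Sharp fronts of the magneto-geostrophic equation]{Global well-posedness for stable sharp fronts of the magneto-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the non-diffusive magneto-geostrophic equation, which is ill-posed in Sobolev spaces, is well-posed for sharp fronts. Every graph in the critical space $B^1_{\infty,1}$ that satisfies a Rayleigh--Taylor condition generates a unique local front. The front is global if its slope is small in $BMO$, and also for slopes of any given size if the Elsasser number is small. Sufficiently steep fronts can be ill-posed even with the light fluid on top. The proof rests on a factorization of the unbounded symbol, which shows that its kernel is singular only on the rotation axis.
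\end{abstract}

\section{Introduction}

The subject of this paper is the magneto-geostrophic equation, which goes back to Moffatt and Loper \cite{ML,Mo} and describes the transport of buoyant material in the liquid core of the Earth. The fluid rotates rapidly about the vertical axis and is permeated by a uniform horizontal magnetic field. When inertia and viscosity are neglected, the Coriolis, Lorentz, pressure and buoyancy forces balance, and the velocity $u$ is a linear function of the buoyancy $\theta$. Without diffusion one obtains
\begin{equation}\tag{MG}\label{MG}
\partial_t\theta+\operatorname{div}(\theta u)=0,\qquad u=M\theta\qquad\text{in }\R^3 .
\end{equation}
We write points as $(x,z)\in\R^2\times\R$ and wave vectors as $k=(\xi,\lambda)$. The symbol $\nabla$ denotes the horizontal gradient, and $J(v_1,v_2)=(v_2,-v_1)$. After a rescaling of time, the multiplier of \cite{FV1,FV2} reads
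\begin{equation}\label{M}
M(k)=\frac{\big(\lambda(|k|^2J\xi-q\xi),\ q|\xi|^2\big)}{d(k)},\qquad q=\nu\xi_2^2,\qquad d(k)=\lambda^2|k|^2+q^2 .
\end{equation}
Here $\nu>0$ is the Elsasser number, which compares the Lorentz and Coriolis forces. The symbol is even, homogeneous of degree zero and divergence free. It is unbounded near the direction $(1,0,0)$, and on the torus $u$ is one derivative more singular than $\theta$.

A sharp front is a solution of the form $\theta=\mathbf 1_{\{z>f(t,x)\}}$, so that the light fluid lies on top. We shall see that $\theta$ solves \eqref{MG} exactly when
\begin{equation}\tag{F}\label{F}
\partial_tf+\cN(f)=0,\qquad \cN(f)=\pv\int_{\R^2}K(\alpha,\delta_\alpha f)\cdot\nabla\delta_\alpha f\,d\alpha ,
\end{equation}
where $\delta_\alpha f(x)=f(x)-f(x-\alpha)$ and $K$ is the kernel \eqref{K} below. The equation is invariant under $f\mapsto \ell^{-1}f(\ell t,\ell x)$, so the Lipschitz, $\dot B^1_{\infty,1}$ and $\dot H^2$ seminorms of $f$ are critical, as is the $BMO$ seminorm of $\nabla f$. Its linearization at the plane $z=b\cdot x$ is $\partial_tw+m_b(D)w=0$, where
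\begin{equation}\label{mb}
m_b(D)w=\pv\int K_b(\alpha)\cdot\nabla\delta_\alpha w\,d\alpha,\qquad K_b(\alpha)=K(\alpha,b\cdot\alpha).
\end{equation}
The Rayleigh--Taylor condition asks that the slope belong to the set
\[
\cS_\nu=\{b\in\R^2:\ m_b(\xi)>0\text{ for all }\xi\neq0\}.
\]
This set is open, and it contains the origin because $m_0(\xi)=\frac12|\xi|^2(|\xi|^2+2\nu\xi_2^2)^{-1/2}$.

Let us review what is known about the Cauchy problem. Friedlander and Vicol proved global well-posedness in the presence of thermal diffusion \cite{FV1}. Without diffusion, they proved that \eqref{MG} is locally well-posed for analytic data and that it has no Lipschitz solution map in Sobolev spaces \cite{FV2}. Gevrey classes are studied in \cite{FSW}, and bounded weak solutions are not unique \cite{Sh}. The positive results of finite regularity require the Fourier transform of the data to be supported on a plane \cite{FRV} or on a line \cite{Lear}.

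As for fronts, Friedlander, Gancedo, Sun and Vicol \cite{FGSV} considered a two-dimensional singular porous media equation which shares two features with \eqref{MG}: an even symbol and a loss of derivatives. They showed that it is ill-posed for smooth data, but locally well-posed for patch-type solutions when the loss is less than one derivative. Their symbol is smooth away from the origin. To our knowledge, the corresponding problem for \eqref{MG} itself has remained open, even locally in time and for smooth, nearly flat fronts.

The best understood equation of the form \eqref{F} is the Muskat equation \cite{CG}. C\'ordoba and Lazar \cite{CL} constructed global solutions with large slope and small critical Sobolev seminorm; see \cite{GL} for three dimensions and \cite{AN} for the endpoint theory. Small data in $\dot B^1_{\infty,1}$ are treated in \cite{N}, and $C^1$ data in \cite{CNX}. Large data in $B^{1+1/p}_{p,1}(\R)$, $1<p<\infty$, are treated in \cite{AMW}.

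In this paper we solve the front problem for \eqref{MG} at critical regularity. The main point is that a graph does not see the singularity of $M$. Although $d(k)$ vanishes on a line, it splits into two quadratic factors in $\lambda$ whose coefficients are smooth in $\xi\ne0$. We deduce that the kernel of $M$ is smooth away from the vertical axis, and a graph meets each vertical line only once. Thus no derivative is lost on the front. Unlike in the Muskat problem, however, parabolicity depends on the slope, which must therefore be kept inside $\cS_\nu$.

The strategy is to derive \eqref{F}, solve it locally by a contraction argument, and extend the solution with a scale-invariant estimate. We use several known techniques. The pairing of $\alpha$ with $-\alpha$, which produces second differences controlled by Besov norms, is as in \cite{CL}. We freeze coefficients at the point of evaluation as in \cite{CNX,CHN}, follow the drift as in \cite{CV}, and use time-weighted norms as in \cite{KL}. Ill-posedness is obtained by reversing time, as in \cite{CG}.

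Section 2 contains the statements and Section 3 the function spaces. In Section 4 we derive the contour equation. Sections 5 and 6 contain the estimates in $B^1_{\infty,1}$ and in $BMO$, and the theorems are proved in Section 7.

\section{Main results}

We consider graphs $f=a\cdot x+g$, where $a\in\R^2$ is fixed and $g$ is bounded. This includes periodic and decaying perturbations of a plane. We call $f$ a \emph{front} on $[0,T]$ if $g$ belongs to the space
\[
\cX_T\subset C([0,T];B^1_{\infty,1})\cap L^2(0,T;C_b^{1,1/2})
\]
of Section 3 and $\theta=\mathbf 1_{\{z>f\}}$ solves \eqref{MG} in the sense of distributions. The velocity $M\theta$ is defined in Section 4.2 and belongs to $L^\infty(0,T;L^2_{loc})$. We write $[\,\cdot\,]_\gamma$ for the H\"older seminorm. Our main result is the following.

\begin{theorem}\label{global}
Let $\nu>0$ and let $\cK_0\subset\cS_\nu$ be compact. There exist $\eps_0,C>0$ with the following property. If $g_0\in B^1_{\infty,1}(\R^2)$, and $f_0=a\cdot x+g_0$ satisfies $\nabla f_0(\R^2)\subset\cK_0$ and $\|\nabla f_0\|_{BMO}\le\eps_0$, then there is a unique front with initial value $f_0$ on $[0,T]$ for every $T>0$. Moreover, for all $t>0$ and $x\in\R^2$,
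\begin{equation}\label{decay}
t^{1/4}[\nabla f(t)]_{1/4}+\operatorname{dist}\big(\nabla f(t,x),\nabla f_0(\R^2)\big)\le C\|\nabla f_0\|_{BMO}.
\end{equation}
\end{theorem}

\begin{remark}
The theorem covers small Lipschitz perturbations, in $B^1_{\infty,1}$, of any stable plane. It also covers data that are small in $\dot H^2$, whose slope need not be nearly constant. For instance, let $\psi$ decrease smoothly from $1$ to $0$ on $[0,1]$. Then $f_0=(b\cdot x)\psi(N^{-1}\log|x|)$ has $\|\nabla^2f_0\|_{L^2}=O(N^{-1/2})$, while its slope runs along the whole segment $[0,b]$, up to $O(N^{-1})$.
\end{remark}

When rotation dominates, no smallness of the data is needed.

\begin{theorem}\label{rotation}
For every $L>0$ there is $\nu_0>0$ such that the conclusions of Theorem \ref{global} hold, with an absolute constant $C$, whenever $0<\nu\le\nu_0$, $g_0\in B^1_{\infty,1}$ and $\|\nabla f_0\|_{L^\infty}\le L$.
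\end{theorem}

Both theorems rely on a local result for large data.

\begin{theorem}\label{local}
Let $\nu>0$ and $g_0\in B^1_{\infty,1}$, and assume that the closure of $\nabla f_0(\R^2)$ lies in $\cS_\nu$. Then, for some $T>0$, there is a unique front on $[0,T]$ with initial value $f_0$. Its slopes stay in a compact subset of $\cS_\nu$. The solution map is defined and Lipschitz from a neighborhood of $g_0$ in $B^1_{\infty,1}$ to $\cX_T$.
\end{theorem}

The Rayleigh--Taylor condition cannot be dropped.

\begin{theorem}\label{ill}
Assume that $m_a(e)<0$ for some unit vector $e$. Then there are $\eps>0$, times $T_n\to0$ and fronts $a\cdot x+g_n$ on $[0,T_n]$ such that
\[
\|g_n(0)\|_{B^1_{\infty,1}}\to0,\qquad \|\nabla g_n(T_n)\|_{L^\infty}=\eps .
\]
For every $\nu>0$, the assumption holds for $a=(A,0)$ with $A$ large.
\end{theorem}

\begin{remark}
Uniqueness is asserted among fronts; by \cite{Sh}, it should not be expected among all bounded weak solutions. We do not treat the borderline slopes for which $\min_{|\xi|=1}m_b(\xi)=0$, nor interfaces that are not graphs.
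\end{remark}

\section{Functional setting}

We refer to \cite{BCD} for Littlewood--Paley theory. Let $\Delta_j$, $j\geq-1$, and $\dot\Delta_j$, $j\in\mathbb Z$, be the dyadic blocks on $\R^2$. We write $B=B^1_{\infty,1}$, with $\|w\|_B=\sum_j2^j\|\Delta_jw\|_\infty$. Then
\begin{equation}\label{second}
\|w\|_{W^{1,\infty}}+\int\|\delta_\alpha w+\delta_{-\alpha}w\|_\infty\frac{d\alpha}{|\alpha|^3}\lesssim\|w\|_B .
\end{equation}
The Chemin--Lerner spaces $\cX_T\subset C([0,T];B)$ and $\cY_T$ are defined by the norms
\[
\|w\|_{\cX_T}=\sum_j\big(2^j\|\Delta_jw\|_{L^\infty_TL^\infty}+2^{3j/2}\|\Delta_jw\|_{L^2_TL^\infty}\big),\qquad
\|F\|_{\cY_T}=\sum_j2^{j/2}\|\Delta_jF\|_{L^2_TL^\infty}.
\]
The characterization of Besov norms by differences gives, uniformly in $T$,
\begin{equation}\label{Y}
\|F\|_{\cY_T}\simeq\|F\|_{L^2_TL^\infty}+\int_0^\infty\mu_F(r)\frac{dr}{r^{3/2}},\qquad \mu_F(r)=\sup_{|h|\le r}\|\delta_hF\|_{L^2_TL^\infty}.
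\end{equation}
For bounded $F$ we have $[F]_{1/4}\simeq\sup_{j\in\mathbb Z}2^{j/4}\|\dot\Delta_jF\|_\infty$ and $\|\dot\Delta_jF\|_\infty\lesssim\|F\|_{BMO}$.

Let $p(\xi)$ be homogeneous of degree one and smooth for $\xi\neq0$. Then $p(D)$ maps $B$ to $L^\infty$ and $\cX_T$ to $\cY_T$. Assume also that $\operatorname{Re}p\ge c|\xi|$. Let $P_t$ be the kernel of $e^{-tp(D)}$, and let $H_j(t)$ be the kernel of this operator composed with a smooth cutoff to $|\xi|\simeq2^j$. Then $\int P_t=1$, $\int H_j(t)=0$, and
\begin{equation}\label{heat}
|\nabla^lP_t(y)|\lesssim\frac{t}{(t+|y|)^{3+l}},\qquad
|\nabla^lH_j(t,y)|\lesssim\frac{2^{(2+l)j}e^{-c'2^jt}}{(1+2^j|y|)^4},\qquad l=0,1 .
\end{equation}
The constants depend only on $c$ and on finitely many derivatives of $p$ on the unit circle.

Finally, $\chi$ denotes a smooth radial cutoff on $\R^2$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\geq2$. Principal values are taken with circular truncations.

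\section{The contour equation}

\subsection{The kernel}
Set $\omega=(|\xi|^2+2q)^{1/2}$, and let $r_1,r_2$ be the roots of $r^2-\omega r+q=0$. Since $r_1^2+r_2^2=|\xi|^2$ and $r_1r_2=q$, we have the factorization
\[
d(k)=(\lambda^2+r_1^2)(\lambda^2+r_2^2).
\]
For $z\geq0$, let $s(\xi,z)=(e^{-r_1z}-e^{-r_2z})/(r_2-r_1)$. This is the solution of $s''+\omega s'+qs=0$ with $s(0)=0$ and $s'(0)=1$, where primes denote derivatives in $z$. We define tempered distributions $U,W$ on $\R^3$ through their horizontal Fourier transforms,
\begin{equation}\label{UW}
\widehat U(\xi,z)=\frac{(s'+\omega s)(\xi,|z|)}{2\omega},\qquad
\widehat W(\xi,z)=-\frac1{2\omega}\int_0^{|z|}\big((|\xi|^2+q)s+\omega s'\big)(\xi,\zeta)\,d\zeta ,
\end{equation}
and we put
\begin{equation}\label{K}
K=\nabla U-J\nabla W .
\end{equation}
For $q>0$, let $E(\xi,z)=\frac1{2\pi}\int e^{i\lambda z}d(k)^{-1}d\lambda$. Partial fractions give $E=\widehat U/q$ and $E'=-\operatorname{sgn}(z)\,s(\xi,|z|)/(2\omega)$. Consequently
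\begin{equation}\label{E}
\widehat U=qE,\qquad \widehat W=(|\xi|^2E-E'')-(|\xi|^2E-E'')|_{z=0}.
\end{equation}
Thus the full Fourier transforms of $U$ and $\partial_zW$ are $q/d$ and $i\lambda|k|^2/d$ on $\{\xi_2\ne0\}$. The subtraction in \eqref{E} removes a term that is singular at $\xi_2=0$ but independent of $z$.

\begin{lemma}\label{kernel}
The distributions $U,W$ are homogeneous of degree $-1$, even in $\alpha$ and in $z$, and smooth on $\{(\alpha,z):\alpha\neq0\}$. On this set they depend continuously on $\nu\in[0,\infty)$ in the $C^\infty_{loc}$ topology, and $K=-\alpha/(4\pi|\alpha|^3)$ for $\nu=0$. The horizontal Fourier transforms $\sigma$ of $\nabla U$, $\partial_zU$ and $\partial_zW$ satisfy
\begin{equation}\label{zero}
|\sigma(\xi,z)|+|z\,\partial_z\sigma(\xi,z)|\lesssim1,\qquad z\ne0.
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{kernel}.}
Homogeneity and parity follow from \eqref{UW}. Let $\sigma$ be $|\xi|s$ or $s'$. We claim that, for $z\geq0$ and locally uniformly in $\nu\geq0$,
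\begin{equation}\label{symbol}
|\partial_\xi^\beta\partial_z^l\sigma|\le C_{\beta,l}|\xi|^{l-|\beta|}(1+z|\xi|)^{|\beta|/2},\qquad z|\partial_z\sigma|\le C.
\end{equation}
In the cone $q\le|\xi|^2/4$ the roots are real and $r_2-r_1\ge|\xi|/\sqrt2$. Hence $\sigma$ is a sum of two terms $c_i(\xi)e^{-r_iz}$, with $c_i$ smooth and homogeneous of degree zero. Since $r_2\simeq|\xi|$ and $r_1=\nu\xi_2^2/r_2\ge0$, we have $|\nabla r_i|^2\lesssim r_i/|\xi|$. Therefore
\[
z|\partial^\beta_\xi r_i|\lesssim|\xi|^{-|\beta|}(1+z|\xi|)^{|\beta|/2}(1+zr_i)^{1/2},\qquad\beta\neq0.
\]
The exponential absorbs all powers of $zr_i$, which proves \eqref{symbol} in this cone.

In the cone $q\geq|\xi|^2/8$ we have $\operatorname{Re}r_i\geq c|\xi|$. We use
\[
s=-\frac1{2\pi i}\oint\frac{e^{-rz}}{r^2-\omega r+q}\,dr ,
\]
with a contour in $\operatorname{Re}r\geq c|\xi|/2$ at distance $\simeq|\xi|$ from the roots. All derivatives of $\sigma$ then carry a factor $e^{-c|\xi|z/2}$, and \eqref{symbol} follows. It implies \eqref{zero}.

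For bounded $z$ and $|\xi|\geq1$, each $\xi$-derivative in \eqref{symbol} gains $|\xi|^{-1/2}$. Repeated integration by parts in $\xi$ shows that $U,W$ are smooth on $\{\alpha\ne0,\ z\geq0\}$, up to $z=0$. Low frequencies cause no difficulty, since $|\xi|^{-1}$ is locally integrable. Dominated convergence gives the continuity in $\nu$.

It remains to cross the plane $z=0$. We have $E'(0^+)=0$, $E'''(0^+)=\frac12$, and $E''''=|\xi|^2E''-q^2E$ for $z>0$. By \eqref{E}, all odd $z$-derivatives of $\widehat U,\widehat W$ at $0^+$ are polynomials in $\xi$. Hence the odd $z$-derivatives of $U,W$ at $0^+$ vanish for $\alpha\neq0$, and the even extensions are smooth there.

Finally, for $\nu=0$ we find $\widehat U=1/(2|\xi|)$ and $\widehat W=-|z|/2$. So $U=1/(4\pi|\alpha|)$, and $W$ is supported on the axis. \qed

\medskip
In particular, $K$ is odd and homogeneous of degree $-2$. The size of the nonlinearity will be measured by
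\begin{equation}\label{kappa}
\kappa(\nu,L)=\max_{|\alpha|=1,\ |z|\le L}\big(|\partial_zK|+|\nabla\partial_zK|+|\partial_z^2K|\big).
\end{equation}
By Lemma \ref{kernel}, $\kappa(\nu,L)\to0$ as $\nu\to0$, for every $L$.

\subsection{The velocity of a front}
Since $|M|\lesssim|k|^2/(|\lambda||k|+q)$, the symbol $M$ is locally integrable. It vanishes on vertical wave vectors, so the flat state $\mathbf 1_{\{z>0\}}$ is at rest. For a compactly supported Lipschitz function $f$ we therefore define $M\theta$ by applying the multiplier to $\theta-\mathbf 1_{\{z>0\}}$, which is bounded with compact support. For $f=a\cdot x+g$ we define $M\theta$ as the limit of the velocities of the graphs $f_R=\chi(x/R)f$.

\begin{prop}\label{contour}
If $g\in W^{1,\infty}$, this limit $u$ exists in $L^2_{loc}(\R^3)$ and is divergence free. Its local norms are bounded in terms of $\nu$, $a$ and $\|g\|_{W^{1,\infty}}$. If $g\in\cX_T$, then $f$ is a front if and only if it solves \eqref{F}.
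\end{prop}

\noindent\textbf{Proof of Proposition \ref{contour}.}
\emph{Step 1: compactly supported $f$.} We have $\nabla\theta=-\nabla f\,\delta(z-f(x))$. By \eqref{M} and \eqref{E}, the horizontal and vertical components of $u$ are
\begin{equation}\label{u}
u_h=\int\big(\partial_zW\,J\nabla f(y)-\partial_zU\,\nabla f(y)\big)dy,\qquad u_3=\int\nabla U\cdot\nabla f(y)\,dy ,
\end{equation}
where the kernels are evaluated at $(x-y,z-f(y))$. We abbreviate this as
\[
u=\int G(x-y,z-f(y))\nabla f(y)\,dy,
\]
which is to be understood after Fourier transformation in $x$.

Let $|z|\le Z$ and $\zeta_0=Z+\|f\|_\infty$. For $0<\pm\zeta\le\zeta_0$ we write
\[
\widehat G(\xi,\zeta)=\widehat G(\xi,\pm\zeta_0)\mp\int_{|\zeta|}^{\zeta_0}\partial_z\widehat G(\xi,\pm\tau)\,d\tau .
\]
Plancherel's theorem and \eqref{zero} give
\[
\|u(\cdot,z)\|_{L^2}\lesssim\|\nabla f\|_{L^2}+\int_0^{\zeta_0}\|\mathbf 1_{\{|z-f|<\tau\}}\nabla f\|_{L^2}\frac{d\tau}{\tau}.
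\]
The $L^2(dz)$ norm of the last norm is $(2\tau)^{1/2}\|\nabla f\|_{L^2}$. Hence $u\in L^2(\R^2\times[-Z,Z])$. It is divergence free because $k\cdot M(k)=0$.

\emph{Step 2: the flux.} Assume in addition that $f\in C^{1,1/2}$. We show that, for $\phi\in C_c^\infty(\R^3)$,
\begin{equation}\label{flux}
\int_{\{z>f\}}u\cdot\nabla_{x,z}\phi\,dx\,dz=\int\phi(x,f(x))\,\cN(f)(x)\,dx .
\end{equation}
Let a subscript $\eps$ denote convolution in $\R^3$ with a radial mollifier $\psi_\eps$ supported in the ball of radius $\eps$. Then $u_\eps$ is given by \eqref{u} with the smooth kernels $U_\eps,W_\eps$.

We integrate the identity
\[
\nabla_y\big[U_\eps(x-y,z-f(y))\big]=-\nabla U_\eps-\partial_zU_\eps\nabla f(y)
\]
over a large disc centered at $x$. The boundary term vanishes, because $f=0$ there and $U_\eps$ is even in $\alpha$. The same holds for $W_\eps$, and we obtain $u_{\eps,h}=\pv\int K_\eps\,dy$. Next,
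\[
J\nabla W_\eps\cdot\nabla f(y)=-J\nabla_y\big[W_\eps(x-y,z-f(y))\big]\cdot\nabla f(y)
\]
has integral zero, so $u_{\eps,3}=\int K_\eps\cdot\nabla f(y)\,dy$. It follows that
\[
u_\eps(x,f(x))\cdot(\nabla f(x),-1)=\pv\int K_\eps(\alpha,\delta_\alpha f)\cdot\nabla\delta_\alpha f\,d\alpha .
\]
By homogeneity, on a cone $|z|\le L|\alpha|$ we have $|K_\eps|\lesssim\eps^{-2}$ for $|\alpha|\le2\eps$, and $|K_\eps-K|\lesssim\eps|\alpha|^{-3}$ for $|\alpha|\geq2\eps$. So the right-hand side converges uniformly to $\cN(f)$. The divergence theorem for $\phi u_\eps$ gives \eqref{flux} in the limit.

\emph{Step 3: removing the truncation.} Let $H$ be $G$ or $K$. Let $(x,z)$ and a constant vector $c$ range over compact sets. For large $R_0$ and $4R_0\le R\le\infty$, with $f_\infty=f$, we claim that
\[
\pv\int\big(1-\chi(y/R_0)\big)H(x-y,z-f_R(y))\big(\nabla f_R(y)-c\big)dy=O(R_0^{-1}).
\]
The functions $f_R$ are uniformly Lipschitz. Put $l_R=\chi(y/R)\,a\cdot y$. Replacing the kernel by $H(-y,-l_R(y))$ costs $O(|y|^{-3})$. The new kernel is odd and $\nabla l_R-c$ is even, so this part of the integral vanishes. In the remaining part, which contains $\nabla(\chi(y/R)g)$, we integrate by parts and again find an integrand $O(|y|^{-3})$. This proves the claim.

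The complementary integral does not depend on $R$. Hence the velocities converge in $L^2_{loc}$, with the stated bound. If $g\in C_b^{1,1/2}$, the claim also gives $\cN(f_R)\to\cN(f)$ locally uniformly, so \eqref{flux} holds for $f$.

\emph{Step 4: the evolution.} If $g\in\cX_T$, then \eqref{flux} holds for almost every $t$. Test \eqref{MG} against functions that do not depend on $z$ near the graph. This gives \eqref{F} in the sense of distributions. Conversely, \eqref{F} implies $\partial_tf\in L^2_TL^\infty$, and then
\[
\iint\theta\big(\partial_t\phi+u\cdot\nabla_{x,z}\phi\big)=\iint\phi(t,x,f)\big(\partial_tf+\cN(f)\big)\,dx\,dt=0 .\qed
\]

\subsection{Stable and unstable slopes}
The kernel $K_b$ is smooth, odd and homogeneous of degree $-2$ on $\R^2\setminus\{0\}$. Hence $m_b(\xi)=-i\xi\cdot\widehat{K_b}(\xi)$ is real, even and homogeneous of degree one. It is smooth in $b$ and in $\xi\ne0$, and so $\cS_\nu$ is open. Since $\widehat W(\xi,0)=0$ and $\widehat U(\xi,0)=1/(2\omega)$, we get $m_0=|\xi|^2/(2\omega)$. By Lemma \ref{kernel},
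\begin{equation}\label{limit}
m_b\to\tfrac12|\xi|\quad\text{in }C^\infty(\mathbb S^1)\text{ as }\nu\to0,\text{ uniformly for bounded }b.
\end{equation}

\begin{lemma}\label{steep}
For each $\nu>0$, $m_{(A,0)}(-1,1)\to-\infty$ as $A\to+\infty$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{steep}.}
Let $b=(A,0)$. By oddness and the bounds of Step 2, $K_\eps(\alpha,b\cdot\alpha)$ converges to $\pv K_b$ in the sense of tempered distributions. Its Fourier transform is $\frac1{2\pi}$ times the integral in $\lambda$ of the full Fourier transform of $K_\eps$ along the line $k=(k_h,\lambda)$, $k_h=\xi-\lambda b$.

On this line $k_2=\xi_2$. For $\xi_2\neq0$, \eqref{E} shows that the transform of $K$ is $i(qk_h-|k|^2Jk_h)/d$ plus a multiple of $\delta(\lambda)J\xi$. The last term is orthogonal to $\xi$. Letting $\eps\to0$, we obtain
\[
m_b(\xi)=\frac1{2\pi}\,\pv\int\frac{\xi\cdot(qk_h-|k|^2Jk_h)}{d(k)}\,d\lambda .
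\]
For $\xi=(-1,1)$ the numerator is $\nu(2+A\lambda)-A\lambda|k|^2$, and the denominator is
\[
d(\lambda)=\lambda^2\big(2+2A\lambda+(1+A^2)\lambda^2\big)+\nu^2\ \geq\ \tfrac12A^2\lambda^4+\nu^2 .
\]
We use $\lambda|k|^2/d=\lambda^{-1}(1-\nu^2/d)$ and $d(\lambda)-d(-\lambda)=4A\lambda^3$. Pairing $\lambda$ with $-\lambda$ gives
\[
2\pi\,m_b(-1,1)=2\nu\int_\R\frac{d\lambda}{d(\lambda)}-4\nu A^2\int_0^\infty\frac{\lambda^4+\nu\lambda^2}{d(\lambda)\,d(-\lambda)}\,d\lambda .
\]
Set $\lambda=A^{-1/2}\mu$. The first term is $O(A^{-1/2})$. Since $d(\pm\lambda)\to\mu^4+\nu^2$, Fatou's lemma shows that the subtracted term is at least $c_\nu A^{1/2}$. \qed

\section{A priori estimates in $B^1_{\infty,1}$}

For $f=a\cdot x+g$, equation \eqref{F} takes the form
\begin{equation}\label{quasi}
\partial_tg+m_a(D)g+\cR[g]g=0,\qquad
\cR[g]w=\int\big(K(\alpha,\delta_\alpha f)-K_a(\alpha)\big)\cdot\nabla\delta_\alpha w\,d\alpha .
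\end{equation}

\subsection{Estimate of the nonlinear term}
Let $|\nabla f_1|,|\nabla f_2|\le L$. Put $h=f_1-f_2$, $f_\tau=\tau f_1+(1-\tau)f_2$ and $\kappa=\kappa(\nu,L)$. We consider the kernel
\begin{align*}
Q(x,y)&=K(x-y,f_1(x)-f_1(y))-K(x-y,f_2(x)-f_2(y))\\
&=(h(x)-h(y))\int_0^1\partial_zK\big(x-y,f_\tau(x)-f_\tau(y)\big)\,d\tau .
\end{align*}
By homogeneity,
\begin{equation}\label{Q}
|Q|+|x-y||\nabla_xQ|\le\frac{C_L\kappa}{|x-y|^2}\sup_{[x,y]}|\nabla h|,\qquad |Q|\le\frac{2\kappa\|h\|_\infty}{|x-y|^3}.
\end{equation}
Let $I(x)=\int Q(x,y)\cdot(F(x)-F(y))\,dy$. For $|x-x'|=r$ we shall use the decomposition
\begin{equation}\label{split}
\begin{aligned}
I(x)-I(x')&=\int_{|x-y|<2r}\big[Q(x,y)\cdot(F(x)-F(y))-Q(x',y)\cdot(F(x')-F(y))\big]dy\\
&\quad+\int_{|x-y|>2r}\big(Q(x,y)-Q(x',y)\big)\cdot(F(x')-F(y))\,dy\\
&\quad+(F(x)-F(x'))\cdot\int_{|x-y|>2r}Q(x,y)\,dy\\
&=I_1+I_2+I_3 .
\end{aligned}
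\end{equation}

\begin{lemma}\label{nonlinear}
If $|a|+\|g_i\|_{L^\infty_TB}\le R$ for $i=1,2$, then
\[
\big\|(\cR[g_1]-\cR[g_2])w\big\|_{\cY_T}\le C(\nu,R)\,\|g_1-g_2\|_{L^\infty_TB}\,\|\nabla w\|_{\cY_T}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{nonlinear}.}
The function to be estimated is $I$, with $f_i=a\cdot x+g_i$ and $F=\nabla w$. Put $N=\|h\|_{L^\infty_TB}$.

We start with the integral in $I_3$. Since $\partial_zK$ is even,
\begin{align*}
Q(x,x-\alpha)+Q(x,x+\alpha)&=(\delta_\alpha h+\delta_{-\alpha}h)\int_0^1\partial_zK(\alpha,\delta_\alpha f_\tau)\,d\tau\\
&\quad+\delta_{-\alpha}h\int_0^1\big[\partial_zK(\alpha,-\delta_{-\alpha}f_\tau)-\partial_zK(\alpha,\delta_\alpha f_\tau)\big]d\tau .
\end{align*}
The bracket is $O(|\alpha|^{-4}|\delta_\alpha f_\tau+\delta_{-\alpha}f_\tau|)$, and the linear part of $f_\tau$ does not contribute to this second difference. Hence \eqref{second} gives
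\begin{equation}\label{cancel}
\sup_{r>0}\Big|\int_{|x-y|>r}Q(x,y)\,dy\Big|\lesssim N .
\end{equation}
We bound $I_1$ and $I_2$ by \eqref{Q}, and $I_3$ by \eqref{cancel}. Minkowski's inequality then yields
\[
\mu_I(r)\lesssim N\Big(\int_0^{3r}\mu_F(\rho)\frac{d\rho}{\rho}+r\int_r^\infty\mu_F(\rho)\frac{d\rho}{\rho^2}+\mu_F(r)\Big).
\]
By Fubini's theorem, $\int_0^\infty\mu_I\,r^{-3/2}dr\lesssim N\int_0^\infty\mu_F\,\rho^{-3/2}d\rho$. Moreover, \eqref{Q} gives $|Q|\lesssim N|x-y|^{-5/2}$, so $\|I\|_{L^2_TL^\infty}$ obeys the same bound. We conclude by \eqref{Y}. \qed

\subsection{Estimate of the linear flow}

\begin{lemma}\label{linear}
Let $\cK\subset\cS_\nu$ be compact. Let $g_*\in C_b^\infty(\R^2)$ satisfy $|a|+\|g_*\|_B\le R$ and $a+\nabla g_*\in\cK$, and put $\cA=m_a(D)+\cR[g_*]$. There exist $C_0=C_0(\nu,R,\cK)\geq1$ and $T_0\in(0,1]$, the latter depending also on $\|g_*\|_{C^3}$, with the following property. For $T\le T_0$, $w_0\in B$ and $F\in\cY_T$, the problem
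\[
\partial_tw+\cA w=F,\qquad w(0)=w_0,
\]
has a unique solution in $\cX_T$, and
\begin{equation}\label{maxreg}
\|w\|_{\cX_T}\le C_0\big(\|w_0\|_B+\|F\|_{\cY_T}\big).
\end{equation}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{linear}.}
We denote by $C_1$ constants that may depend on $\|g_*\|_{C^3}$. Let $f_*=a\cdot x+g_*$, $b=\nabla f_*$, and
\begin{equation}\label{S}
S(x,\alpha)=K(\alpha,\delta_\alpha f_*(x))-\chi(\alpha)K_{b(x)}(\alpha)-(1-\chi(\alpha))K_a(\alpha).
\end{equation}
By Taylor's formula, $|S|+|\nabla_xS|\le C_1|\alpha|^{-1}$ and $|\nabla_\alpha S|\le C_1|\alpha|^{-2}$ for $|\alpha|\le1$. For $|\alpha|\geq1$, all three quantities are at most $C_1|\alpha|^{-3}$. We may write
\[
\cA w(x)=m_{b(x)}(D)w(x)+V(x)\cdot\nabla w(x)+\cA_0w(x),\qquad V(x)=\int S(x,\alpha)\,d\alpha,
\]
where
\[
\cA_0w(x)=\int\Big(\operatorname{div}_\alpha\big[(1-\chi)(K_{b(x)}-K_a)\big]w(x-\alpha)-S(x,\alpha)\cdot\nabla w(x-\alpha)\Big)d\alpha .
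\]
The bounds on $S$ show that $V$ is Lipschitz and that $\cA_0w$ is bounded and log-Lipschitz. In particular, $\|\cA_0w\|_{C^{3/4}}\le C_1\|w\|_B$. Since $K_b$ and $K_a$ are odd, \eqref{cancel} with $g_1=g_*$ and $g_2=0$ gives $\|V\|_\infty\le C(\nu,R)$. This last bound does not involve higher norms of $g_*$.

For $\tau\in[0,1]$ let $\cA_\tau=\tau\cA+(1-\tau)|D|$, and let $w\in\cX_T$ solve $\partial_tw+\cA_\tau w=F$. Fix $x_0$, and put
\[
p(\xi)=\tau\big(m_{b(x_0)}(\xi)+iV(x_0)\cdot\xi\big)+(1-\tau)|\xi| .
\]
Then $\partial_tw+p(D)w=F-\mathcal E$, where
\[
|\mathcal E(t,y)-\mathcal E(t,x_0)|\le C_1\big(|y-x_0|+|y-x_0|^{3/4}\big)\|w(t)\|_B .
\]
We apply $\Delta_j$, $j\geq0$, to Duhamel's formula and evaluate at $x_0$. We use \eqref{heat} and $\int H_j=0$, and then take the supremum over $x_0$. This gives
\[
\|\Delta_jw(t)\|_\infty\lesssim e^{-c2^jt}\|\Delta_jw_0\|_\infty+\int_0^te^{-c2^j(t-t')}\Big(\|\Delta_jF(t')\|_\infty+C_12^{-3j/4}\|w(t')\|_B\Big)dt',
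\]
where $c$ and the implicit constant depend only on $\nu,R,\cK$. The block $j=-1$ is estimated by integrating the equation, since $\|\cA_\tau w\|_\infty\le C_1\|w\|_B$. By Young's inequality in time and summation in $j$,
\[
\|w\|_{\cX_T}\le\tfrac12C_0\big(\|w_0\|_B+\|F\|_{\cY_T}\big)+C_1T^{1/2}\|w\|_{\cX_T}.
\]
For small $T$ this is \eqref{maxreg}, uniformly in $\tau$.

By Lemma \ref{nonlinear}, $w\mapsto(w(0),\partial_tw+\cA_\tau w)$ is bounded from $\{w\in\cX_T:\partial_tw\in\cY_T\}$ to $B\times\cY_T$. For $\tau=0$ it is onto, by Duhamel's formula. The method of continuity concludes the proof. \qed

\medskip
The same computation, without error term, gives \eqref{maxreg} for the operator $c|D|$, $c>0$, with $T=1$.

\section{A priori estimates in $BMO$}

The drift $V$ is not controlled by the $BMO$ seminorm of the slope. We shall remove it by moving with it. The first lemma shows that the remaining error is quadratic.

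\begin{lemma}\label{quadratic}
Let $f=a\cdot x+g$ with $g\in C_b^{1,1/4}$ and $|\nabla f|\le L$. Fix $x$, and put
\[
b=\nabla f(x),\qquad V(x)=\pv\int K(\alpha,\delta_\alpha f(x))\,d\alpha,\qquad \mathcal E=\cN(f)-m_b(D)g-V(x)\cdot\nabla g .
\]
Then, for all $x'$,
\[
|\mathcal E(x')-\mathcal E(x)|\le C_L\,\kappa(\nu,L)\,[\nabla f]_{1/4}^2\,|x-x'|^{1/2}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{quadratic}.}
Write $\Theta=[\nabla f]_{1/4}$. We use \eqref{split} with $f_1=f$, $f_2(y)=b\cdot y$ and $F=\nabla f$, so that $I=\cN(f)-m_b(D)g$. The integrals are now principal values at infinity. Their centers are immaterial, because $Q=O(|x-y|^{-2})$.

Here $|\nabla h(y)|\le\Theta|y-x|^{1/4}$. By the first bound in \eqref{Q},
\[
|I_1|\lesssim\kappa\Theta^2r^{1/4}\int_0^{3r}\rho^{1/4}\frac{d\rho}{\rho}\lesssim\kappa\Theta^2r^{1/2},\qquad
|I_2|\lesssim\kappa\Theta^2r\int_r^\infty\rho^{1/2}\frac{d\rho}{\rho^2}\lesssim\kappa\Theta^2r^{1/2}.
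\]
Since $K_b$ is odd, $V(x)=\pv\int Q(x,y)\,dy$. Therefore
\[
\big|I_3-V(x)\cdot(F(x)-F(x'))\big|\le\Theta r^{1/4}\int_{|x-y|<2r}|Q(x,y)|\,dy\lesssim\kappa\Theta^2r^{1/2}.\qed
\]

\begin{lemma}\label{apriori}
Let $f$ be a front on $[0,T]$ with $g\in L^\infty_TC_b^{1,1/2}$, whose slopes lie in a compact set $\cK\subset\cS_\nu\cap\{|b|\le L\}$. Define
\[
\Phi(T)=\sup_{t\le T}t^{1/4}[\nabla f(t)]_{1/4}+\sup_{t\le T,\ x}\operatorname{dist}\big(\nabla f(t,x),\nabla f_0(\R^2)\big).
\]
Then, with $\kappa'=C_L\kappa(\nu,L)$,
\begin{equation}\label{boot}
\Phi(T)\le C\big(\|\nabla f_0\|_{BMO}+\kappa'\,\Phi(T)^2\big).
\end{equation}
The constant $C$ depends only on a positive lower bound for $m_b$ on $\mathbb S^1$ and on bounds for finitely many of its $\xi$-derivatives there, for $b\in\cK$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{apriori}.}
Write $\eps=\|\nabla f_0\|_{BMO}$ and $\Phi=\Phi(T)$. The drift $V(t,x)$ of Lemma \ref{quadratic} is the absolutely convergent integral of \eqref{S}, with $f(t)$ in place of $f_*$. So it is bounded and continuous. Fix $(t_0,x_0)$. By Peano's theorem there is a curve with $\dot\gamma=V(t,\gamma)$ on $[0,t_0]$ and $\gamma(t_0)=x_0$. Put
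\[
b(t)=\nabla f(t,\gamma(t))\in\cK,\qquad w(t,y)=g(t,\gamma(t)+y).
\]
By Lemma \ref{quadratic}, applied at $x=\gamma(t)$,
\[
\partial_tw+m_{b(t)}(D)w=c(t)-\widetilde{\mathcal E}(t,y),\qquad |\widetilde{\mathcal E}(t,y)|\le\kappa'\Phi^2t^{-1/2}|y|^{1/2},
\]
where $c(t)$ does not depend on $y$. The propagator from $t$ to $t_0$ is $e^{-(t_0-t)p(D)}$, where $p$ is an average of the symbols $m_{b(t')}$. Its kernel $P_{t,t_0}$ therefore satisfies \eqref{heat}.

\emph{Estimate of the slope.} Duhamel's formula at $y=0$ gives
\[
\big|\nabla f(t_0,x_0)-(P_{0,t_0}*\nabla f_0)(\gamma(0))\big|\lesssim\kappa'\Phi^2\int_0^{t_0}(t_0-t)^{-1/2}t^{-1/2}\,dt\lesssim\kappa'\Phi^2 .
\]
The kernel $P_{0,t_0}$ has integral one and is $O(t_0(t_0+|y|)^{-3})$. Hence the convolution differs by $O(\eps)$ from the mean of $\nabla f_0$ over the disc of center $\gamma(0)$ and radius $t_0$. This mean lies within $\eps$ of $\nabla f_0(\R^2)$, by the definition of $BMO$. This bounds the second term in $\Phi$.

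\emph{Estimate of the H\"older seminorm.} We apply $\dot\Delta_j\nabla$ to the same formula. By \eqref{heat},
\begin{align*}
|\dot\Delta_j\nabla g(t_0,x_0)|&\lesssim\eps\,e^{-c2^jt_0}+\kappa'\Phi^2\,2^{j/2}\int_0^{t_0}e^{-c2^j(t_0-t)}t^{-1/2}\,dt\\
&\lesssim\eps\,e^{-c2^jt_0}+\kappa'\Phi^2\min\big\{(2^jt_0)^{1/2},(2^jt_0)^{-1/2}\big\}\\
&\lesssim(\eps+\kappa'\Phi^2)(2^jt_0)^{-1/4}.
\end{align*}
Taking the supremum over $x_0$ and $j\in\mathbb Z$ bounds the first term in $\Phi$. \qed

\section{Proofs of Theorems \ref{global}, \ref{rotation}, \ref{local} and \ref{ill}}

By Proposition \ref{contour}, it suffices to work with \eqref{quasi}.

\medskip
\noindent\textbf{Proof of Theorem \ref{local}.}
Let $\cK\subset\cS_\nu$ be a compact neighborhood of the closure of $\nabla f_0(\R^2)$, and let $R=|a|+\|g_0\|_B+1$. These determine the constant $C_0$ of Lemma \ref{linear}. Let $\eta>0$ be small in terms of $\nu,R,\cK$ and the distance from $\nabla f_0(\R^2)$ to the complement of $\cK$. Choose a partial sum $g_*$ of the Littlewood--Paley series of $g_0$ with $\|g_0-g_*\|_B\le\eta$. Then choose $T\le T_0$ so small that
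\[
\|\cA g_*\|_{\cY_T}+\|\nabla g_*\|_{\cY_T}\le\eta .
\]
This is possible because both terms are $O(T^{1/2})$.

Let $\|\tilde g_0-g_*\|_B\le2\eta$. We look for the solution with initial value $\tilde g_0$ in the form $g_*+v$. Thus $v$ must be a fixed point of the map $v\mapsto w$, where
\[
\partial_tw+\cA w=-\cA g_*-\big(\cR[g_*+v]-\cR[g_*]\big)(g_*+v),\qquad w(0)=\tilde g_0-g_* .
\]
On the ball $\|v\|_{\cX_T}\le4C_0\eta$ we have $\|\nabla(g_*+v)\|_{\cY_T}\lesssim\eta$. Lemmas \ref{nonlinear} and \ref{linear} give
\[
\|w\|_{\cX_T}\le C_0(3\eta+C\eta^2),\qquad \|w_1-w_2\|_{\cX_T}\le C\eta\,\|v_1-v_2\|_{\cX_T},
\]
with $C$ independent of $g_*$ and $T$. For small $\eta$ the map is a contraction of the ball. Its fixed point depends in a Lipschitz way on $\tilde g_0$, and the corresponding slopes lie in $\cK$.

Let $\bar g\in\cX_T$ be any solution with initial value $g_0$. By dominated convergence in $j$,
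\[
\|\bar g-g_*\|_{\cX_{T'}}\to\|g_0-g_*\|_B\le\eta\qquad\text{as }T'\to0 .
\]
So $\bar g-g_*$ lies in the ball for small $T'$, and $\bar g$ agrees with the solution above on $[0,T']$. Restarting from the last time up to which the two solutions agree gives uniqueness on $[0,T]$. \qed

\medskip
Let $[0,T_*)$ be the maximal interval on which the front exists with slopes in a compact subset of $\cS_\nu$ on each compact subinterval. We record three consequences of the proof.
\begin{enumerate}
\item[(a)] For $T<T_*$, the solution map is defined and Lipschitz from a neighborhood of $g_0$ in $B$ to $C([0,T];B)$. Indeed, the compact set $g([0,T])\subset B$ is covered by finitely many of the neighborhoods in Theorem \ref{local}.
\item[(b)] If $g_0\in C_b^{1,1/2}$, then $g\in L^\infty_TC_b^{1,1/2}$ for $T<T_*$. This follows from (a), applied to translates of $g_0$, since $\|\delta_hg_0\|_B\lesssim|h|^{1/2}$.
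\item[(c)] If $g_0\in C_b^{1,1/4}$ has slopes in a given compact subset of $\cS_\nu$, the existence time is bounded below in terms of that set, $\nu$, $a$ and $\|g_0\|_{C^{1,1/4}}$. Indeed, these data control the choice of $g_*$ and its higher norms.
\end{enumerate}

\noindent\textbf{Proofs of Theorems \ref{global} and \ref{rotation}.}
Let $\eps=\|\nabla f_0\|_{BMO}$. We may assume $\eps>0$, since otherwise $f_0$ is a stationary plane. We first choose a compact set $\cK\subset\cS_\nu$ such that the constants in \eqref{boot} satisfy
\begin{equation}\label{choice}
4C^2\kappa'\eps<1,\qquad \big\{b:\operatorname{dist}(b,\nabla f_0(\R^2))\le2C\eps\big\}\subset\operatorname{int}\cK .
\end{equation}
For Theorem \ref{global}, take a compact neighborhood $\cK\subset\cS_\nu$ of $\cK_0$, and then take $\eps_0$ small.

For Theorem \ref{rotation}, let $C$ be the absolute constant in \eqref{boot} that corresponds to symbols close to $|\xi|/2$. Let $\cK$ be the closed disc of radius $(4C+1)L+1$ centered at the origin. By \eqref{limit}, for small $\nu$ this disc lies in $\cS_\nu$ and the constant $C$ is admissible. Since $\eps\le2L$ and $\kappa'\to0$ as $\nu\to0$, \eqref{choice} holds for $\nu\le\nu_0(L)$.

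Assume first that $g_0\in C_b^{1,1/2}$. By (b) and interpolation, $\Phi$ is continuous on $[0,T_*)$, and $\Phi(0)=0$. As long as $\Phi\le2C\eps$, the slopes lie in $\cK$, and \eqref{boot} and \eqref{choice} give $\Phi<2C\eps$. Hence $\Phi\le2C\eps$ on $[0,T_*)$.

For general $g_0\in B$, mollify with a nonnegative kernel. This does not increase the $BMO$ seminorm, and the mollified data converge to $g_0$ in $B$. They eventually satisfy \eqref{choice}. By (a), the bound $\Phi\le2C\eps$ passes to the limit on each $[0,T]$ with $T<T_*$. This is \eqref{decay}.

Finally, \eqref{quasi} and \eqref{Q} give
\[
\|\partial_tg\|_\infty\lesssim\|g\|_\infty+[\nabla g]_{1/4}\lesssim\|g\|_\infty+t^{-1/4}.
\]
If $T_*$ were finite, Gr\"onwall's inequality would show that $g$ is bounded in $C_b^{1,1/4}$ on $[T_*/2,T_*)$, with slopes in $\cK$. By (c), the front would extend beyond $T_*$. Therefore $T_*=\infty$. \qed

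\medskip
\noindent\textbf{Proof of Theorem \ref{ill}.}
The last assertion is Lemma \ref{steep}. For the first one, consider the time-reversed equation
\[
\partial_tv-m_a(D)v=\cR[v]v,\qquad v(0,x)=\eps n^{-1}\cos(n\,e\cdot x),
\]
in the closed subspace of $\cX_1$ formed by the functions of $e\cdot x$ with period $2\pi/n$. Since the nonlinearity commutes with translations, it preserves these symmetries. On this subspace $-m_a(D)=|m_a(e)|\,|D|$, because $m_a$ is even.

We have $\|v(0)\|_B\lesssim\eps$, uniformly in $n\geq1$. We apply Lemma \ref{nonlinear}, together with \eqref{maxreg} for the operator $|m_a(e)|\,|D|$. For a small $\eps$ independent of $n$, the contraction principle gives a solution $v_n$ with $\|v_n\|_{\cX_1}\lesssim\eps$.

In particular, $\int_0^1[\nabla v_n]_{1/2}^2\,dt\lesssim\eps^2$. So there is $T_n\in(0,n^{-1/2}]$ with $[\nabla v_n(T_n)]_{1/2}\lesssim\eps n^{1/4}$. Let $c_n$ be the mean of $v_n(T_n)$. The spectrum of $v_n(T_n)-c_n$ lies in $\{|\xi|\geq n\}$, and hence
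\[
\|v_n(T_n)-c_n\|_B\lesssim n^{-1/2}[\nabla v_n(T_n)]_{1/2}\lesssim\eps n^{-1/4}.
\]
The function $g_n(t)=v_n(T_n-t)-c_n$ solves \eqref{quasi} on $[0,T_n]$. Its initial value tends to zero in $B$, while $\|\nabla g_n(T_n)\|_\infty=\eps$. \qed

\end{document}
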